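\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Tompkins' theorem in every signature]
{Tompkins' theorem holds in pseudo-Euclidean spaces\\ of every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed flat $n$-manifold has no smooth isometric immersion
into a pseudo-Euclidean space of dimension less than $2n$. This extends
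Tompkins' theorem of 1939 to targets of arbitrary signature, and it applies
as well to flat tori with indefinite metrics. Matching the bound by explicit
real analytic embeddings, we determine, for each $(r,s)$, all the spaces
$\R^{p,q}$ that contain a smooth flat torus of signature $(r,s)$. The
obstruction is derived from a parallel vector field of Diophantine slope,
the quantitative Sard theorem and a covering argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

Our first aim is to find the least dimension of a pseudo-Euclidean space
$\R^{p,q}$ in which a flat $n$-torus can be immersed smoothly and
isometrically. For Euclidean targets the answer is $2n$: products of circles
lie in $\R^{2n}$, and Tompkins \cite{Tom} excluded $\R^{2n-1}$. His argument
breaks down once the normal spaces contain null vectors, and the local theory
then gives no hint of an obstruction. Indeed, flat submanifolds of
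codimension two in Minkowski space depend on an arbitrary function of $n$
variables. We show that the answer is nevertheless $2n$, for all signatures
of the torus and of the target.

\medskip

\noindent Our second aim is to decide how the $n$ normal directions may be
divided into spacelike and timelike ones. It turns out that the only
restriction is the evident one, imposed by compactness. For instance,
a Riemannian flat $n$-torus embeds with one spacelike and $n-1$ timelike
normals.

\subsection{Two PDE systems: (\ref{II}) and (\ref{CL})}
We write $\R^{p,q}$ for $\R^{p+q}$ with the bilinear form
$\langle z,z'\rangle=z\cdot Jz'$, where $J=\mathrm{diag}(\Id_p,-\Id_q)$.
Let $g$ be a constant, nondegenerate, symmetric $n\times n$ matrix with $r$
positive and $s$ negative eigenvalues. We call $\T^n=\R^n/\Z^n$, equipped
with $g$, a {\em flat torus of signature $(r,s)$}. Its isometric immersions
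are the solutions to:
\begin{equation}\tag{II}\label{II}
\left\{\begin{split}
& \langle\partial_iu,\partial_ju\rangle=g_{ij}\quad\mbox{ for all }\;
i,j=1\ldots n,\\
& \mbox{where }\; u:\T^n\to\R^{p,q},
\end{split}\right.
\end{equation}
and their codimension is $k=p+q-n$.

\medskip

\noindent The second system asks for a Clebsch representation of a closed
one-form. Given a closed manifold $M$ and a smooth map $\pi:M\to\T^m$, it
reads:
\begin{equation}\tag{CL}\label{CL}
\left\{\begin{split}
& P\cdot du=\pi^*(\xi\cdot dx)\quad\mbox{ on }\; M,\\
& \mbox{where }\; u,P:M\to\R^N \quad\mbox{and}\quad
\xi=\big(1,2^{1/m},\ldots,2^{(m-1)/m}\big).
\end{split}\right.
\end{equation}
The two systems are linked as follows. Let $u$ solve (\ref{II}) and let $X$
be the constant vector $g^{-1}\xi$, with $m=n$. Then $u$ and
$P=J\partial_Xu$ solve (\ref{CL}) with $\pi=id$. The derivatives of
$\partial_Xu$ are normal to the immersion, so that $dP$ has rank at most
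$k$. No trace of the signature is left in (\ref{CL}), and this is why the
argument below is indifferent to it.

\subsection{The main results}
Theorems \ref{th_nec} and \ref{th_suf} together state that {\em the space
$\R^{p,q}$ contains a smoothly immersed flat torus of signature $(r,s)$,
where $r+s=n\geq 1$, if and only if}:
\begin{equation}\tag{SIG}\label{SIG}
p+q\geq 2n,\qquad p\geq r+1\;\mbox{ when }\; r\geq 1,\qquad
q\geq s+1\;\mbox{ when }\; s\geq 1.
\end{equation}
The necessity holds for every flat torus. Under (\ref{SIG}), we construct
real analytic embeddings of some flat tori, and real analytic immersions of
all those with rational $g$.

\medskip

\noindent The substantial condition in (\ref{SIG}) is the first one. We
deduce it from Theorem \ref{th_rank}, by which the map $P$ in (\ref{CL}) has
rank at least $m$ somewhere, provided that $\pi$ is cohomologically
nontrivial in degree $m$. More generally, a smooth isometric immersion of
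$(\R^n,g)$ with $m$ independent periods has codimension at least $m$
(Theorem \ref{th_per}). Corollaries \ref{cor_flat} and \ref{cor_ric} extend
the bound to all closed flat Riemannian manifolds and to closed manifolds of
nonnegative Ricci curvature.

\medskip

\noindent We point out the limits of these results. The obstruction is proved
for immersions of class $\mathcal{C}^{k^2+k+1}$ when $k\geq 1$, while in the
Euclidean case $\mathcal{C}^2$ suffices. Periodicity is used in an essential
way, so bounded immersions of $\R^n$ are not covered. Finally, we do not
claim that every irrational $g$ is realized in dimension $2n$.

\subsection{Earlier obstructions and existence results for (\ref{II})}
The Euclidean proof has two ingredients. By compactness, the second
fundamental form is definite in some normal direction, at some point. On the
other hand, the Gauss equations in codimension $k<n$ produce an asymptotic
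vector at every point. Chern and Kuiper \cite{CK} and Otsuki \cite{Ots}
extended the second ingredient to nonpositive curvature, and later
generalizations follow the same pattern; see Table \ref{tab}. The argument
carries over to (\ref{II}) if the normal spaces are definite, that is if
$p=r$ or $q=s$.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c||c||}
\hline
source of dimension $n$ & target & bound & reference\\ \hline
closed, flat & $\R^N$ & $N\geq 2n$ & \cite{Tom}\\ \hline
closed, $K\leq 0$ & $\R^N$ & $N\geq 2n$ & \cite{CK, Ots}\\ \hline
closed, $K\leq\bar K$ & Hadamard, dimension $N$ & $N\geq 2n$ & \cite{ON}\\ \hline
complete, flat & a ball in $\R^N$ & $N\geq 2n$ & \cite{JK}\\ \hline
flat torus, any signature & $\R^{p,q}$ & $p+q\geq 2n$ & this paper\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Lower bounds on the dimension of the target. By $K$ and $\bar K$ we
denote the sectional curvatures of the source and of the target.}\label{tab}
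\end{table}

\noindent When $p>r$ and $q>s$, the second ingredient is false, see Example
\ref{ex_null}. Its usual substitute is the theory of flat bilinear forms,
developed by Moore \cite{Moo}. This theory yields nullity estimates when the
span of the second fundamental form is nondegenerate and one of its indices
is at most five. An example of Dajczer and Florit shows that the estimates
fail for larger indices; we refer to \cite[Chapter 4]{DT} for both facts, and
to \cite{Bor} for a survey of space forms in pseudo-Riemannian targets. We
know of no earlier proof of the bound $p+q\geq 2n$ for indefinite normal
spaces.

\medskip

\noindent As to existence, every closed pseudo-Riemannian manifold embeds
smoothly and isometrically in $\R^{p,q}$ for $p,q$ large \cite{Cla, Gre}. In
the class $\mathcal{C}^1$, the last two conditions in (\ref{SIG}) already
suffice for every flat torus, by the theorem of Nash and Kuiper
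\cite{Nash, Kui} and its indefinite version due to Gromov \cite{Gro}; see also
\cite{Bou}. Thus, the inequality $p+q\geq 2n$ is precisely what smoothness adds
to the $\mathcal{C}^1$ theory.

\subsection{Plan of the paper}
Section \ref{sec_two} formulates the statements (\ref{RANK}) and (\ref{ANN}),
responsible for the two halves of the classification. Section \ref{sec_pre}
gathers the arithmetic, analytic and topological tools. In Part 1, we prove
(\ref{RANK}) in section \ref{sec_rank} and apply it to isometric immersions in
section \ref{sec_obs}. In Part 2, we prove (\ref{ANN}) in section
\ref{sec_ann}, and then construct the tori and discuss two examples in section
\ref{sec_tori}. Two elementary lemmas are proved in the Appendix.

\section{Two auxiliary statements}\label{sec_two}

The first statement concerns the system (\ref{CL}) and involves no metric.
\begin{equation}\tag{RANK}\label{RANK}
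\left[\quad\begin{minipage}{10.3cm}
Let $M$ be a closed manifold of dimension $d$, let $m\geq 2$, and let
$\pi:M\to\T^m$ be a smooth map for which the form
$\pi^*(dx_1\wedge\ldots\wedge dx_m)$ is not exact. Fix an integer:
$$\rho>d(m-1).$$
If $u\in\mathcal{C}^\rho(M,\R^N)$ and $P\in\mathcal{C}^{\rho-1}(M,\R^N)$ solve
(\ref{CL}), then $dP$ has rank at least $m$ at some point of $M$.
\end{minipage}\quad\right]
\end{equation}

\medskip

\noindent The second statement provides a flat surface with a closed geodesic
and with a single, timelike, normal direction.
\begin{equation}\tag{ANN}\label{ANN}
\left[\quad\begin{minipage}{10.5cm}
There is $\kappa>0$ such that, for every $\ell>0$, the annulus
$(\R/\ell\Z)\times(-\kappa\ell,\kappa\ell)$ with the metric
$d\theta^2+dh^2$ has a real analytic isometric embedding $\Phi_\ell$ into
$\R^{2,1}$.
\end{minipage}\quad\right]
\end{equation}

\subsection{Notation}
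A closed manifold is smooth, compact and without boundary. The dot stands for
the Euclidean scalar product. For $x\in\R^m$ we put $|x|=\max_i|x_i|$, and
diameters in $\R^m$ refer to this norm. By $\lfloor x\rfloor\in\Z^m$ we denote
the componentwise integer part. A torus is {\em rectangular} if it is an
orthogonal product of spacelike and timelike circles.

\section{Preliminary facts}\label{sec_pre}

We begin with Liouville's inequality for the vector $\xi$ in (\ref{CL}). Its
proof is recalled in the Appendix.

\begin{lemma}\label{lem_dio}
For every $\gamma\in\Z^m\setminus\{0\}$ there holds:
$|\xi\cdot\gamma|\geq(2m|\gamma|)^{-(m-1)}$.
\end{lemma}

\noindent The next result is the scalar case of Yomdin's quantitative Sard
theorem \cite{Yom}, see also \cite[Chapter 9]{YC}. It is stated there on a
ball, and the form below follows upon covering $K$ by finitely many coordinate
balls.

\begin{lemma}\label{lem_yom}
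Let $F$ be a real function of class $\mathcal{C}^\rho$, $\rho\geq 2$, on a
$d$-dimensional manifold, and let $K$ be a compact subset of that manifold.
There is $C>0$ such that for all $\epsilon\in(0,1]$, the set
$\{F(z);\; z\in K,\; dF(z)=0\}$ can be covered by at most $C\epsilon^{-d/\rho}$
intervals of length $\epsilon$.
\end{lemma}

\noindent By Federer's version of Sard's theorem \cite[3.4.3]{Fed}, if a
$\mathcal{C}^j$ map of a $d$-dimensional manifold into $\R^N$ has rank at most
$\nu<d$ everywhere, then its image is null for the Hausdorff measure of
dimension $\nu+(d-\nu)/j$. By Szpilrajn's theorem \cite[Chapters V and VII]{HW},
a compact metric space with vanishing $m$-dimensional Hausdorff measure has
covering dimension at most $m-1$. Taking $\nu=m-1$ and $j=d$, we get:

\begin{lemma}\label{lem_dim}
Let $M$ be a closed manifold of dimension $d\geq m$, and assume that
$P\in\mathcal{C}^d(M,\R^N)$ has rank at most $m-1$ everywhere. Then every cover
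of $P(M)$ by relatively open sets has a finite open refinement, in which each
point belongs to at most $m$ sets.
\end{lemma}

\noindent The last tool is the cup-length estimate of Lusternik and
Schnirelmann. We include its short proof in the Appendix.

\begin{lemma}\label{lem_cup}
Let $\omega_1,\ldots,\omega_m$ be smooth closed one-forms on a closed manifold
$M$. Assume that $M$ has a finite open cover $\{O_i\}$ such that each point
belongs to at most $m$ of the sets $O_i$, and each $\omega_j$ is exact on each
$O_i$. Then $\omega_1\wedge\ldots\wedge\omega_m$ is exact.
\end{lemma}

\part{(\ref{RANK}) and nonexistence results for (\ref{II})}

\section{System (\ref{CL}) forces the rank bound (\ref{RANK})}\label{sec_rank}

It is a familiar principle in the theory of widths, see \cite{Gro2}, that a map
from $\T^m$ to a space of smaller dimension has a fiber which winds around the
torus. We will show that (\ref{CL}) forbids such winding for the fibers of $P$.
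The key identity is (\ref{key}): it makes every fiber consist of critical points
of a multivalued function, whose periods are the numbers $\xi\cdot\gamma$. A
winding fiber would then generate more critical values than Lemma
\ref{lem_yom} allows.

\begin{theorem}\label{th_rank}
Statement (\ref{RANK}) is true.
\end{theorem}

\begin{proof}
{\bf 1. (The potential attached to a fiber)} Consider the covering space:
$$\hat M=\big\{(z,x)\in M\times\R^m;\; \pi(z)=x\;\mathrm{mod}\;\Z^m\big\}.$$
It is a $d$-dimensional manifold and a closed subset of $M\times\R^m$, on which
$\Z^m$ acts by translating $x$. The set $K=\hat M\cap(M\times[0,1]^m)$ is compact,
and its translates cover $\hat M$. Fix $y\in\R^N$ and define:
$$Z=\big\{(z,x)\in\hat M;\; P(z)=y\big\},\qquad F(z,x)=\xi\cdot x-y\cdot u(z).$$
The set $Z$ is invariant under $\Z^m$, and $F\in\mathcal{C}^\rho(\hat M)$. By
(\ref{CL}) we have:
\begin{equation}\label{key}
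dF=(P-y)\cdot du,\qquad F(z,x+\gamma)=F(z,x)+\xi\cdot\gamma\quad
\mbox{ for all }\;\gamma\in\Z^m.
\end{equation}
In particular, $dF=0$ at every point of $Z$. Hence, by Lemma \ref{lem_yom}, the
set $\Lambda=F(Z\cap K)$ satisfies, with $C$ that may depend on $y$:
\begin{equation}\label{cover}
\Lambda\mbox{ is covered by at most $C\epsilon^{-d/\rho}$ intervals of length }
\epsilon,\quad\mbox{for all }\;\epsilon\in(0,1].
\end{equation}
Since $\rho>d(m-1)\geq d$, it follows that $\Lambda$ has measure zero. The same is
then true of the countable union
$F(Z)=\bigcup_{\gamma\in\Z^m}(\Lambda+\xi\cdot\gamma)$. Consequently, $F$ is
constant on each connected subset of $Z$.

\smallskip

{\bf 2. (Connected subsets of $Z$ are uniformly bounded)} We claim that there is
an integer $R_y\geq 1$ such that:
\begin{equation}\label{diam}
\mathrm{diam}\,\{x;\;(z,x)\in\Sigma\}<R_y\quad\mbox{ for every connected set }\;
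\Sigma\subset Z.
\end{equation}
Let $\Sigma\subset Z$ be connected, and assume that it contains points $(z_0,x_0)$
and $(z',x')$ with $|x'-x_0|\geq R$, for an integer $R\geq 1$. The continuous
function $(z,x)\mapsto|x-x_0|$ takes on $\Sigma$ all values in $[0,R]$, so we may
choose:
$$(z_j,x_j)\in\Sigma\quad\mbox{ with }\quad|x_j-x_0|=j,\qquad
\mbox{for }\; j=0\ldots R.$$
Put $\gamma_j=\lfloor x_j\rfloor$. For $i\neq j$ there holds
$1\leq|x_i-x_j|\leq 2R$, and therefore:
$$0<|\gamma_i-\gamma_j|\leq 2R+1\leq 3R.$$
Let $F_0$ be the constant value of $F$ on $\Sigma$. As $(z_j,x_j-\gamma_j)\in Z\cap K$,
the second formula in (\ref{key}) yields:
$$F_0-\xi\cdot\gamma_j\in\Lambda\quad\mbox{ for all }\; j=0\ldots R.$$
By Lemma \ref{lem_dio}, these $R+1$ numbers lie at mutual distances at least
$(6mR)^{-(m-1)}$. Applying (\ref{cover}) with
$\epsilon=\frac{1}{2}(6mR)^{-(m-1)}$, we obtain:
$$R+1\leq C\,2^{d/\rho}\,(6mR)^{d(m-1)/\rho}.$$
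The exponent $d(m-1)/\rho$ is less than $1$, so $R$ is bounded independently of
$\Sigma$. This proves (\ref{diam}).

\smallskip

{\bf 3. (Exactness near a fiber)} Write $\omega_i=\pi^*dx_i$ for $i=1\ldots m$. We
claim that there is an open ball $B_y\subset\R^N$, centered at $y$, such that:
\begin{equation}\label{exact}
\mbox{the forms }\;\omega_1,\ldots,\omega_m\;\mbox{ are exact on }\; P^{-1}(B_y).
\end{equation}
Otherwise, for each $j\geq 1$ we find a loop in $M$, along which $P$ stays within
distance $1/j$ of $y$, and whose vector of periods
$\gamma=(\oint\omega_1,\ldots,\oint\omega_m)\in\Z^m$ is not zero. Lift this loop to
$\hat M$ starting at a point of $K$, and traverse it repeatedly. Each turn adds
$\gamma$ to the coordinate $x$. We stop at the first time when $x$ is at distance
$R_y$ from its initial value, and call $\Sigma_j$ the trace of the resulting path.

The sets $\Sigma_j$ are compact, connected, and contained in the compact set
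$\hat M\cap(M\times[-R_y,R_y+1]^m)$. A subsequence thus converges, in the
Hausdorff distance, to a compact connected set $\Sigma$. By continuity of $P$ we
have $\Sigma\subset Z$, while the limits of the endpoints have their
$x$-coordinates at distance $R_y$. This contradicts (\ref{diam}) and proves
(\ref{exact}).

\smallskip

{\bf 4. (Conclusion)} Suppose that $dP$ has rank at most $m-1$ everywhere. We have
$d\geq m$, because $M$ carries a nonzero $m$-form, and $P\in\mathcal{C}^d$, because
$\rho-1\geq d$. We may hence apply Lemma \ref{lem_dim} to the cover of $P(M)$ by the
sets $B_y\cap P(M)$, and obtain its refinement $\{V_i\}$. By (\ref{exact}), the sets
$O_i=P^{-1}(V_i)$ satisfy the assumptions of Lemma \ref{lem_cup}. Therefore
$\omega_1\wedge\ldots\wedge\omega_m$ is exact, contrary to the hypothesis on $\pi$.
\end{proof}

\begin{remark}
The classical Sard theorem suffices for step 1, but the argument of step 2 needs the
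box dimension bound (\ref{cover}). Indeed, a compact null set may contain an infinite
walk whose steps are taken from finitely many rationally independent numbers, as in
the $\alpha\beta$-sets of Katznelson \cite{Kat}. That such walks have positive box
dimension was shown, in that setting, by Feng and Xiong \cite{FX}.
\end{remark}

\section{(\ref{RANK}) implies the codimension bound for (\ref{II})}\label{sec_obs}

We now return to isometric immersions. Only the derivative of $u$ in one
direction $X$ is used, and only along a torus of dimension $k+1$. The metric is
allowed to degenerate on that torus.

\begin{theorem}\label{th_per}
Let $g$ be a constant nondegenerate symmetric form on $\R^n$, and let
$u:(\R^n,g)\to\R^{p,q}$ be an isometric immersion of codimension $k$ and of class
$\mathcal{C}^\rho$, where $\rho=\max\{2,\,k^2+k+1\}$. If $u$ is periodic with
respect to $m$ linearly independent vectors, then $m\leq k$.
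\end{theorem}

\begin{proof}
{\bf 1. (Second derivatives are normal)} Since $g$ is constant, we have:
\begin{equation}\label{normal}
2\langle\partial_i\partial_ju,\partial_lu\rangle
=\partial_ig_{jl}+\partial_jg_{il}-\partial_lg_{ij}=0
\quad\mbox{ for all }\; i,j,l=1\ldots n.
\end{equation}
Thus, at each point, all second derivatives of $u$ belong to the orthogonal
complement of the tangent space, whose dimension is $k$. When $k=0$, it follows
that $u$ is affine and injective, so that it has no nonzero periods.

\smallskip

{\bf 2. (Reduction to (\ref{CL}))} Let $k\geq 1$ and suppose that $m>k$. After
discarding some periods and changing the variables linearly, we may assume that
$m=k+1$ and that the periods are $e_1,\ldots,e_m$. As $g$ is nondegenerate, there is
$X\in\R^n$ with $g(X,e_i)=\xi_i$ for $i=1\ldots m$. The maps $u$ and
$P=J\partial_Xu$, restricted to $\R^m\times\{0\}$, descend to $M=\T^m$ and satisfy
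there:
$$P\cdot\partial_iu=\langle\partial_Xu,\partial_iu\rangle=g(X,e_i)=\xi_i
\quad\mbox{ for }\; i=1\ldots m.$$
This is (\ref{CL}) with $\pi=id$. By (\ref{normal}), the rank of $dP$ is at most
$k=m-1$ everywhere. Since $d=m$ and $\rho=m(m-1)+1$, we have reached a
contradiction with (\ref{RANK}).
\end{proof}

\begin{theorem}\label{th_nec}
If a flat torus of signature $(r,s)$ has a smooth isometric immersion into
$\R^{p,q}$, then (\ref{SIG}) holds.
\end{theorem}

\begin{proof}
Theorem \ref{th_per} with $m=n$ gives $p+q\geq 2n$. If $r\geq 1$ then $p\geq 1$, so
there is $e\in\R^{p,q}$ with $\langle e,e\rangle>0$. At a maximum of
$\langle u,e\rangle$ on $\T^n$, the vector $e$ is orthogonal to the tangent space.
The ambient form is hence positive definite on a subspace of dimension $r+1$, and
$p\geq r+1$. The condition on $q$ follows by reversing all signs.
\end{proof}

\begin{corollary}\label{cor_flat}
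Let $M$ be a closed flat Riemannian manifold, or a flat torus of any signature, of
dimension $n$. Then $M$ has no smooth:
\begin{itemize}
\item[(i)] isometric immersion into $\R^{p,q}$ with $p+q<2n$,
\item[(ii)] isometric immersion into a sphere, a hyperbolic space, a de Sitter or an
anti-de Sitter space, or any other quadric $\{\langle z,z\rangle=\pm1\}$, of dimension
less than $2n-1$,
\item[(iii)] conformal immersion into $\R^{p,q}$ with $p+q<2n-2$.
\end{itemize}
\end{corollary}

\begin{proof}
By Bieberbach's theorem, a closed flat Riemannian manifold is finitely covered by a
flat torus. This gives (i), of which (ii) is a special case. For (iii), let
$f:M\to\R^{p,q}$ induce the metric $\lambda^2g$, with a positive function $\lambda$.
The map:
$$\hat f=\Big(f,\;\frac{1-\langle f,f\rangle}{2},\;\frac{1+\langle f,f\rangle}{2}\Big),$$
in which the last two coordinates are respectively spacelike and timelike, induces the
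same metric and takes values in the null cone of $\R^{p+1,q+1}$. Hence
$\hat f/\lambda$ is isometric, and (i) yields $p+q+2\geq 2n$.
\end{proof}

\begin{corollary}\label{cor_ric}
Let $(M,g)$ be a closed connected Riemannian manifold with nonnegative Ricci curvature,
smoothly and isometrically immersed in $\R^{p,q}$ with codimension $k$. Then the first
Betti number of every connected finite cover of $M$ is at most $k$.
\end{corollary}

\begin{proof}
A finite cover satisfies the same assumptions, so it is enough to bound $m=b_1(M)$. We
have $k\geq 1$ because $M$ is closed, and we may assume that $m\geq 2$. Choose harmonic
one-forms $\omega_1,\ldots,\omega_m$ with integer periods, forming a basis of $H^1(M,\R)$.
Integrating them, we get $\pi:M\to\T^m$ with $\pi^*dx_i=\omega_i$. By Bochner's theorem all
$\omega_i$ are parallel. Their product is thus a nonzero parallel form, which is harmonic
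and therefore not exact.

Let $u$ be the immersion and let $X$ be the parallel field dual to $\sum_i\xi_i\omega_i$. Then
$u$ and $P=J\,du(X)$ solve (\ref{CL}). Since $\nabla X=0$, the derivative of $du(X)$ in a
direction $Y$ equals the second fundamental form evaluated at $(X,Y)$. So $dP$ has rank at
most $k$, and (\ref{RANK}) implies that $k\geq m$.
\end{proof}

\part{(\ref{ANN}) and existence results for (\ref{II})}

\section{A closed curve with timelike acceleration yields (\ref{ANN})}\label{sec_ann}

A curve is a geodesic of its rectifying developable, which is the classical way of
producing flat strips in $\R^3$. We use the same device in $\R^{2,1}$. The curve must be
closed and spacelike, with timelike acceleration away from its inflection points. We
arrange for the torsion to vanish at these points together with the curvature, so that the
rulings extend analytically across them.

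\begin{proposition}\label{prop_ann}
Statement (\ref{ANN}) is true.
\end{proposition}

\begin{proof}
{\bf 1. (The curve)} In this proof $\langle z,z\rangle=z_1^2+z_2^2-z_3^2$. For $t\in\R$, define:
$$a(t)=\cos t,\qquad\varphi(t)=\frac{8}{15}\int_0^t\sin^4\tau\;d\tau,\qquad
\mu(t)=\frac{8}{15}\cosh(\cos t)\sin^3t.$$
Then $\varphi$ is strictly increasing, $\varphi(t+2\pi)=\varphi(t)+2\pi/5$, and
$|\mu|\leq\frac{8}{15}\cosh1<1$. The vectors:
\begin{equation*}
\begin{split}
& T=(\cosh a\cos\varphi,\;\cosh a\sin\varphi,\;\sinh a),\qquad G=(-\sin\varphi,\;\cos\varphi,\;0),\\
& E=(\sinh a\cos\varphi,\;\sinh a\sin\varphi,\;\cosh a),
\end{split}
\end{equation*}
form a $10\pi$-periodic orthonormal frame, with $T,G$ spacelike and $E$ timelike. Set
$\zeta(t)=\int_0^tT(\tau)\,d\tau$. Adding $2\pi$ to $t$ rotates $T$ by the angle $2\pi/5$ about
the third axis, so the first two components of $\zeta(10\pi)$ vanish. The third one equals
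$5\int_0^{2\pi}\sinh(\cos\tau)\,d\tau=0$. Hence $\zeta$ is a closed analytic curve of unit speed,
defined on $\R/10\pi\Z$. Its projection on the $(z_1,z_2)$ plane is a regular closed curve, whose
tangent angle $\varphi$ increases strictly, by $2\pi$ in total. This projection is a simple convex
curve, and so $\zeta$ is injective.

\smallskip

{\bf 2. (The ratio of torsion and curvature)} We pass to the orthonormal frame $T,B,\nu$, where:
$$B=\frac{G-\mu E}{\sqrt{1-\mu^2}},\qquad\nu=\frac{E-\mu G}{\sqrt{1-\mu^2}},\qquad
\langle B,B\rangle=1,\quad\langle\nu,\nu\rangle=-1.$$
Differentiating $T$, we find:
\begin{equation}\label{Tprime}
T'=a'E+\varphi'\cosh a\;G=-\sin t\,(E-\mu G)=-\sin t\,\sqrt{1-\mu^2}\;\nu.
\end{equation}
Since $\langle B',B\rangle=0$ and $\langle B',T\rangle=-\langle B,T'\rangle=0$, the vector $B'$ is also
a multiple of $\nu$. Now, $B$ is an analytic function of $(a,\varphi,\mu)$, and each of the derivatives
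$a',\varphi',\mu'$ is the product of $\sin t$ and an analytic function. The same is therefore true of
$B'$. Comparing with (\ref{Tprime}), we get:
\begin{equation}\label{ratio}
B'=c\,T'\quad\mbox{ for an analytic function }\; c:\R/10\pi\Z\to\R.
\end{equation}

\smallskip

{\bf 3. (The annulus)} Define $\Psi(t,h)=\zeta(t)+h\big(B(t)-c(t)T(t)\big)$. By (\ref{ratio}) there holds
$(B-cT)'=-c'T$, and consequently:
$$d\Psi=(1-hc')\,T\,dt+(B-cT)\,dh=T\,d\theta+B\,dh,\qquad\mbox{where }\;\theta=t-hc(t).$$
Thus $\Psi$ induces the metric $d\theta^2+dh^2$. If $h_0>0$ and $h_0\max|c'|<1$, then
$(t,h)\mapsto(\theta,h)$ is an analytic diffeomorphism of $(\R/10\pi\Z)\times(-h_0,h_0)$ onto itself, and
$\Psi$ is an immersion of that annulus. It is injective on the circle $\{h=0\}$, so it becomes an embedding
after decreasing $h_0$. Written in the variables $(\theta,h)$, it is the required map $\Phi_{10\pi}$, with
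$\kappa=h_0/(10\pi)$. All other $\Phi_\ell$ are obtained by scaling.
\end{proof}

\section{Flat tori in dimension $2n$ and two examples}\label{sec_tori}

We add the circle factors one at a time. Each factor costs two ambient dimensions, either two spacelike
ones or, through (\ref{ANN}), one of each kind.

\begin{theorem}\label{th_suf}
Assume (\ref{SIG}). Then some rectangular torus of signature $(r,s)$ has a real analytic isometric embedding
into $\R^{p,q}$. Moreover, every flat torus of signature $(r,s)$ that is rectangular, or has a rational matrix
$g$, has a real analytic isometric immersion into $\R^{p,q}$.
\end{theorem}

\begin{proof}
{\bf 1. (Adding a circle)} Let $u=(u^1,\ldots,u^{p'+q'})$ be an analytic isometric embedding of a torus $M$ into
$\R^{p',q'}$, where $p'\geq 1$. Its product with a round circle of any length $\ell$ embeds $(\R/\ell\Z)\times M$
isometrically into $\R^{p'+2,q'}$. Alternatively, for any $\ell$ with $\kappa\ell>\max|u^1|$, we put:
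$$\tilde u(\theta,x)=\big(\Phi_\ell(\theta,u^1(x)),\,u^2(x),\ldots,u^{p'+q'}(x)\big).$$
The first three components induce $d\theta^2+(du^1)^2$, and they determine both $\theta$ and $u^1(x)$. After reordering the
coordinates, $\tilde u$ is thus an analytic isometric embedding of $(\R/\ell\Z)\times M$ into $\R^{p'+1,q'+1}$.

\smallskip

{\bf 2. (Definite signatures)} Let $1\leq\alpha\leq r$. Starting from a circle in $\R^{2,0}$, we apply the first operation
$\alpha-1$ times and the second one $r-\alpha$ times. Reversing the signs gives the counterpart for $1\leq\beta\leq s$. In this
way we embed rectangular tori:
\begin{equation}\label{blocks}
\mbox{of signature $(r,0)$ into }\;\R^{r+\alpha,\,r-\alpha},\qquad
\mbox{of signature $(0,s)$ into }\;\R^{s-\beta,\,s+\beta}.
\end{equation}
Write $k_+=p-r$ and $k_-=q-s$. By (\ref{SIG}), these numbers are nonnegative and $k_++k_-\geq n$. If $s=0$ then $k_+\geq 1$, and we
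take $\alpha=\min\{k_+,n\}$. Since $n-\alpha\leq k_-$, the first target in (\ref{blocks}) is a subspace of $\R^{p,q}$. The case $r=0$ is
symmetric.

\smallskip

{\bf 3. (Indefinite signatures)} If $r,s\geq 1$ then $k_+,k_-\geq 1$, and $j=\min\{k_+,n-1\}$ satisfies:
$$1\leq j\leq n-1,\qquad j\leq k_+,\qquad n-j\leq k_-.$$
We can write $j=\alpha+(s-\beta)$, with $1\leq\alpha\leq r$ and $1\leq\beta\leq s$. The product of the two embeddings in (\ref{blocks}) takes
values in $\R^{r+j,\,s+n-j}\subset\R^{p,q}$. This proves the first assertion.

\smallskip

{\bf 4. (Passing to covers)} Consider a rectangular torus whose circles have lengths $\ell_1,\ldots,\ell_n$. At each step of the above
construction, the length of the new circle may be any sufficiently large number. We can hence choose these lengths to be
$N_1\ell_1,\ldots,N_n\ell_n$, with positive integers $N_i$. After scaling by the factor $1/(N_1\cdots N_n)$, the embedded torus is
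isometrically covered by the given one, and the composition is the desired immersion.

Finally, if $g$ is rational then $\mathbb{Q}^n$ has a $g$-orthogonal basis. Dividing this basis by a suitable integer, we make the lattice that
it spans contain $\Z^n$. So $(\T^n,g)$ covers a rectangular torus of the same signature, and the second assertion follows.
\end{proof}

\medskip

\noindent Our first example shows why the Euclidean proof has no indefinite counterpart.

\begin{example}\label{ex_null}
For every smooth $f:\R^n\to\R$, the map:
$$u(x)=\big(x,f(x),f(x)\big)\in\R^{n+1,1}$$
is an isometric embedding of the Euclidean $\R^n$, of codimension two. Its second fundamental form is $\nabla^2f\otimes(0,1,1)$. Wherever
$\nabla^2f$ is definite, there are no asymptotic vectors, and the second fundamental form is definite in some normal direction. Hence no
contradiction can be drawn from the Gauss equations at the maximum of a height function.
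\end{example}

\noindent The second example shows that (\ref{RANK}) depends on the arithmetic of $\xi$.

\begin{example}
Let $u=\frac{1}{2\pi}(e^{2\pi ix_1},\ldots,e^{2\pi ix_n})$ be the Clifford torus in $\R^{2n}$, and let $P=\partial_Xu$ for some $X\in\R^n$. Then
$P\cdot du=X\cdot dx$, and the rank of $dP$ equals, at every point, the number of nonzero components of $X$. For $X=\xi$ this rank is $n$, in
agreement with Theorem \ref{th_rank}. For $X=e_1$ it is $1$, and the fibers of $P$ are the tori $\{x_1=\mathrm{const}\}$.
\end{example}

\section*{Appendix: proofs of Lemmas \ref{lem_dio} and \ref{lem_cup}}

\noindent{\bf Proof of Lemma \ref{lem_dio}}

The polynomial $t^m-2$ is irreducible over $\mathbb{Q}$. Hence $\xi\cdot\gamma=\sum_{i=1}^m\gamma_i2^{(i-1)/m}$ is a nonzero algebraic integer in
the field $\mathbb{Q}(2^{1/m})$ of degree $m$. The product of its images under the $m$ complex embeddings of this field is a nonzero integer. One of
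these images is $\xi\cdot\gamma$, and each of the other $m-1$ has modulus at most $2m|\gamma|$. \qed

\bigskip

\noindent{\bf Proof of Lemma \ref{lem_cup}}

Let $\{\phi_i\}$ be a partition of unity subordinate to $\{O_i\}$. For each set of indices $S$ with $1\leq\#S\leq m$, define the open set:
$$W_S=\Big\{z\in M;\;\min_{i\in S}\phi_i(z)>\max_{i\notin S}\phi_i(z)\Big\},$$
where the maximum of the empty family is $0$. Then $W_S\subset O_i$ for $i\in S$. These sets cover $M$, because $z\in W_S$ for
$S=\{i;\;\phi_i(z)>0\}$. Two distinct sets $S,S'$ of equal cardinality give disjoint $W_S,W_{S'}$, as is seen by comparing $\phi_i$ with
$\phi_{i'}$ for $i\in S\setminus S'$ and $i'\in S'\setminus S$. Consequently, the open sets:
$$U_j=\bigcup_{\#S=j}W_S\quad\mbox{ for }\; j=1\ldots m,$$
cover $M$, and $\omega_j=df_j$ on $U_j$, for some smooth $f_j$. Choose open sets $U_j'$ that still cover $M$ and satisfy
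$\overline{U_j'}\subset U_j$, together with cut-off functions $\chi_j\in\mathcal{C}^\infty_c(U_j)$ equal to $1$ on $U_j'$. The form
$\tilde\omega_j=\omega_j-d(\chi_jf_j)$ is cohomologous to $\omega_j$ and vanishes on $U_j'$. Therefore
$\tilde\omega_1\wedge\ldots\wedge\tilde\omega_m=0$ on $M$, and $\omega_1\wedge\ldots\wedge\omega_m$ is exact. \qed

\begin{thebibliography}{99}

\bibitem{Bor} A.A. Borisenko, {\em Isometric immersions of space forms into Riemannian and pseudo-Riemannian spaces of constant curvature},
Russian Math. Surveys {\bf 56} (2001), 425--497.

\bibitem{Bou} A. Boukholkhal, {\em $C^1$-isometric embeddings of Riemannian spaces in Lorentzian spaces}, arXiv:2407.19333.

\bibitem{CK} S.S. Chern and N.H. Kuiper, {\em Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space},
Ann. of Math. {\bf 56} (1952), 422--430.

\bibitem{Cla} C.J.S. Clarke, {\em On the global isometric embedding of pseudo-Riemannian manifolds}, Proc. Roy. Soc. London A {\bf 314} (1970), 417--428.

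\bibitem{DT} M. Dajczer and R. Tojeiro, {\em Submanifold theory: beyond an introduction}, Springer, 2019.

\bibitem{Fed} H. Federer, {\em Geometric measure theory}, Springer, 1969.

\bibitem{FX} D.-J. Feng and Y. Xiong, {\em Affine embeddings of Cantor sets and dimension of $\alpha\beta$-sets}, Israel J. Math. {\bf 226} (2018), 805--826.

\bibitem{Gre} R.E. Greene, {\em Isometric embeddings of Riemannian and pseudo-Riemannian manifolds}, Mem. Amer. Math. Soc. {\bf 97} (1970).

\bibitem{Gro} M. Gromov, {\em Partial differential relations}, Springer, 1986.

\bibitem{Gro2} M. Gromov, {\em Singularities, expanders and topology of maps. Part 2: from combinatorics to topology via algebraic isoperimetry},
Geom. Funct. Anal. {\bf 20} (2010), 416--526.

\bibitem{HW} W. Hurewicz and H. Wallman, {\em Dimension theory}, Princeton University Press, 1941.

\bibitem{JK} L. Jorge and D. Koutroufiotis, {\em An estimate for the curvature of bounded submanifolds}, Amer. J. Math. {\bf 103} (1981), 711--725.

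\bibitem{Kat} Y. Katznelson, {\em On $\alpha\beta$-sets}, Israel J. Math. {\bf 33} (1979), 1--4.

\bibitem{Kui} N.H. Kuiper, {\em On $C^1$-isometric imbeddings I, II}, Indag. Math. {\bf 17} (1955), 545--556, 683--689.

\bibitem{Moo} J.D. Moore, {\em Submanifolds of constant positive curvature I}, Duke Math. J. {\bf 44} (1977), 449--484.

\bibitem{Nash} J. Nash, {\em $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem{ON} B. O'Neill, {\em Immersion of manifolds of nonpositive curvature}, Proc. Amer. Math. Soc. {\bf 11} (1960), 132--134.

\bibitem{Ots} T. Otsuki, {\em On the existence of solutions of a system of quadratic equations and its geometrical application},
Proc. Japan Acad. {\bf 29} (1953), 99--100.

\bibitem{Tom} C. Tompkins, {\em Isometric embedding of flat manifolds in Euclidean space}, Duke Math. J. {\bf 5} (1939), 58--61.

\bibitem{Yom} Y. Yomdin, {\em The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. {\bf 264} (1983), 495--515.

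\bibitem{YC} Y. Yomdin and G. Comte, {\em Tame geometry with application in smooth analysis}, Lecture Notes in Math. {\bf 1834}, Springer, 2004.

\end{thebibliography}

\end{document}
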